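\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Greedy Linear-Time Algorithm for Soft Tree Containment\\ on Tree-Child Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic network $N$ softly displays a tree $T$ on the same taxa if it displays a refinement of
$T$. Ugurlu and Zhang recently proved that this can be decided in polynomial time when $N$ is tree-child,
whatever the degrees in $N$ and $T$. Their proof encodes the network by lineage taxa, describes the
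switchings that realize each cluster of $T$, and solves the resulting constraint network by arc
consistency.

We give a short proof of their theorem and improve the running time to $O(|N|+|T|)$. The proof consists
of one reduction step, a form of cherry picking, applied once at each non-leaf vertex of $N$. The step
is justified by deleting leaves from a spanning tree and attaching them again. With one line changed,
the algorithm also decides the symmetric variant, in which polytomies of $N$ can be refined too, again
in linear time.
\end{abstract}

\section{Introduction}

Hybridization and horizontal gene transfer make the history of a set of species a network, even when
each single gene has evolved along a tree. A proposed phylogenetic network can therefore be tested
against a gene tree, by asking whether one parent can be chosen at each reticulation so that the tree
results. This is the Tree Containment Problem, which is NP-hard on general networks~\cite{kanj2008}. Gene
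trees often contain polytomies that stand only for an unknown branching order. For such a tree $T$, one
asks whether the network $N$ displays some refinement of $T$, and the problem is called Soft Tree
Containment. In its symmetric variant, the polytomies of $N$ are treated as uncertain too.

For binary inputs, van Iersel, Semple, and Steel~\cite{viss2010} solved Tree Containment on tree-child
networks in polynomial time. Linear-time algorithms followed, even for reticulation-visible
networks~\cite{gunawan2018,weller2018}. Bentert, Mal\'{\i}k, and Weller~\cite{bmw2018,bmw2021} showed that
soft polytomies change the picture: on reticulation-visible networks, the soft problem is polynomial at
reticulation indegree two and NP-hard at indegree three. Bruchhold and Weller~\cite{bruchholdweller}
solved the symmetric variant on all networks, in time exponential in the scanwidth and the outdegrees.

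Ugurlu and Zhang~\cite{uz2026} settled the tree-child case. Their main theorem states that Soft Tree
Containment on tree-child networks of arbitrary degrees is decidable in $O(|N|+|T|+nd_\Sigma^2)$ time,
where $n$ is the number of taxa and $d_\Sigma$ is the sum of the indegrees of the reticulations. They
locate the vertices that can realize a cluster of $T$ on a single path, and prove that the switchings
realizing the cluster are determined by their pairwise projections and closed under a semilattice
operation. Arc consistency then finds a switching that serves all clusters. Separate arguments handle
binary trees and the symmetric variant. We know of no other proof of their theorem.

Our approach goes back to cherry picking, which was introduced by Humphries, Linz, and
Semple~\cite{hls2013} and extended to tree-child networks and non-binary trees by Linz and
Semple~\cite{ls2019}. Picking a pair $(x,y)$ in a tree deletes the leaf $x$ if it is a sibling of $y$.
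Janssen and Murakami~\cite{jm2020,jm2021} used sequences of such pairs to decide containment in linear
time between tree-child networks whose tree nodes are binary, and theirs is the algorithm closest to
ours. We pick a set instead of a pair. Take a vertex $v$ of $N$ whose children are all leaves, and a child
$y$ that has no other parent. Every child of $v$ that is a sibling of $y$ in $T$ is assigned to $v$ and
merged into $y$, and the other children lose their edge from $v$. This greedy choice is safe because
deleting the same leaves from two trees preserves refinement. Our contributions are the following.

\begin{itemize}
\item A reduction step. We prove that the step just described does not change the answer
(Lemma~\ref{lem:reduction}). The proof uses only the definitions and elementary properties of clusters.

\item Linear-time algorithm for soft display. Repeating the step decides Soft Tree Containment on
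tree-child networks of arbitrary degrees in $O(|N|+|T|)$ time, and finds a switching when the answer is
positive (Theorem~\ref{thm:main}). This implies the main theorem of~\cite{uz2026}, as well as the bounds
given there for binary trees and for binary networks.

\item Linear-time algorithm for symmetric soft display. Merging a possibly larger set of children at each
step decides the symmetric variant within the same bound (Theorem~\ref{thm:sym}).
\end{itemize}

Table~\ref{tab:results} lists the running times. Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:reduction} and~\ref{sec:algorithm} contain the reduction step and the algorithm, and
together they prove the main theorem. Section~\ref{sec:sym} treats the symmetric variant, and
Section~\ref{sec:discussion} comments on the role of the hypotheses. The appendix translates the
definition of symmetric soft display into a condition on clusters.

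\begin{table}[H]
\centering
\small
\caption{Running times for a tree-child network $N$ and a tree $T$ on the same $n$ taxa. The network has
$k$ reticulations, whose indegrees sum to $d_\Sigma$.}
\label{tab:results}
\medskip
\begin{tabular}{@{}lllll@{}}
\toprule
Display & $N$ & $T$ & Ugurlu and Zhang~\cite{uz2026} & This paper\\
\midrule
soft $=$ firm & any degrees & binary & $O(|N|{+}|T|)$ & $O(|N|{+}|T|)$, Thm.~\ref{thm:main}\\
soft & binary & any degrees & $O(|N|{+}|T|{+}nk^2)$ & $O(|N|{+}|T|)$, Thm.~\ref{thm:main}\\
soft & any degrees & any degrees & $O(|N|{+}|T|{+}nd_\Sigma^2)$ & $O(|N|{+}|T|)$, Thm.~\ref{thm:main}\\
symmetric soft & any degrees & any degrees & $O(|N|{+}|T|{+}n|N|(d_\Sigma{+}1))$ & $O(|N|{+}|T|)$, Thm.~\ref{thm:sym}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We use the conventions of~\cite{uz2026}. A {\it rooted phylogenetic network} (RPN) $N$ on a nonempty set
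$X$ of taxa is a finite acyclic digraph without parallel edges. It has a {\it root} $\rho$ of indegree $0$
and outdegree $1$. Each other vertex is a {\it leaf} (indegree $1$, outdegree $0$), a {\it tree node}
(indegree $1$, outdegree at least $2$), or a {\it reticulation} (indegree at least $2$, outdegree $1$).
The taxa label the leaves bijectively, and $\ell_x$ is the leaf of $x$. The network is {\it binary} if no
indegree or outdegree exceeds two, and {\it tree-child} if each non-leaf vertex has a child of indegree
one. We write $V(N)$ for its vertex set and $|N|$ for its number of vertices and edges. A vertex
{\it reaches} another if a directed path, possibly of length zero, leads from the first to the second.

\subsection{Trees and clusters}

A {\it phylogenetic tree} $T$ is an RPN without reticulations. The {\it cluster} $L_T(u)$ of a vertex $u$
consists of the taxa whose leaves $u$ reaches. A cluster is {\it nontrivial} if it has at least two
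elements. A tree $R$ on $X$ {\it refines} $T$ if every cluster of $T$ is a cluster of $R$. This is the
same as saying that $T$ arises from $R$ by contracting edges between tree nodes, because such a
contraction removes exactly one cluster and a tree is determined by its clusters~\cite{semplesteel2003}.

For nonempty $X'\subseteq X$, the {\it restriction} $T|_{X'}$ is formed by deleting the vertices whose
clusters miss $X'$ and suppressing the vertices with one parent and one child. Its clusters are the
nonempty sets $C\cap X'$, where $C$ is a cluster of $T$. Taxa $x$ and $y$, not necessarily distinct, are
{\it siblings} in $T$ if $\ell_x$ and $\ell_y$ have the same parent.

\begin{lemma}\label{lem:siblings}
Taxa $x$ and $y$ are siblings in $T$ if and only if every nontrivial cluster of $T$ contains both or
neither of them.
\end{lemma}

\begin{proof}
A nontrivial cluster $L_T(u)$ contains a taxon exactly when $u$ reaches the parent of its leaf. This
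gives one direction. For the other, let $x\neq y$ satisfy the condition. The parents of $\ell_x$ and
$\ell_y$ have nontrivial clusters, so each of them reaches the other, and they are equal.
\end{proof}

\subsection{Soft display}

A {\it switching} $f$ of $N$ chooses a parent $f(w)$ for every vertex $w\neq\rho$; only at the
reticulations is there more than one option. The edges $(f(w),w)$ form a spanning tree $f(N)$ rooted at
$\rho$. Let $L_f(w)$ be the set of taxa whose leaves $w$ reaches in $f(N)$. Deleting the vertices $w$ with
$L_f(w)=\varnothing$ and suppressing the vertices with one parent and one child turns $f(N)$ into a
phylogenetic tree $T(N,f)$, whose clusters are the nonempty sets $L_f(w)$. The network {\it displays}
the trees $T(N,f)$, and it {\it softly displays} $T$ if one of them refines $T$.

We say that $f$ {\it realizes} $T$ if every cluster of $T$ equals $L_f(w)$ for some vertex $w$. Thus $N$
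softly displays $T$ exactly when some switching realizes $T$. Since $L_f(\ell_x)=\{x\}$, only the
nontrivial clusters need to be checked.

\section{The reduction step}\label{sec:reduction}

Our reduction creates leaves with several parents or with none, so we work in a slightly larger class. A
{\it relaxed network} on $X$ is a finite acyclic digraph without parallel edges, with a designated root
$\rho$ of indegree zero, such that
\begin{itemize}
\item its {\it leaves}, the vertices of outdegree zero, are bijectively labelled by $X$, and
\item each non-leaf vertex has a child of indegree one.
\end{itemize}
Every tree-child network is a relaxed network. Switchings, the sets $L_f(w)$, and realizing a tree are
defined as above. If a vertex other than $\rho$ has no parent, then there is no switching.

Let $N$ be a relaxed network and $T$ a phylogenetic tree on $X$. Let $v$ be a non-leaf vertex of $N$ whose
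children are all leaves, let $Y$ be the set of their taxa, and choose $y\in Y$ such that $v$ is the only
parent of $\ell_y$. For a set $B$ with $y\in B\subseteq Y$, the {\it reduction of $(N,T)$ at $v$ by $B$}
is the following pair $(N',T')$ on $X'=(X\setminus B)\cup\{y\}$.
\begin{itemize}
\item To obtain $N'$, delete from $N$ the leaves $\ell_x$, $x\in B$, with all their incoming edges,
delete the remaining outgoing edges of $v$, and label $v$ with $y$.
\item The tree $T'$ is $T|_{X'}$.
\end{itemize}
The digraph $N'$ is a relaxed network on $X'$. Indeed, every deleted edge enters a child of $v$. A
non-leaf vertex $w\neq v$ has a child of indegree one, which is not a child of $v$, so $w$ keeps this
child.

For $D\subseteq X'$, put $D^+=D\cup B$ if $y\in D$, and $D^+=D$ otherwise. Then
\begin{equation}\label{eq:plus}
  C=(C\cap X')^+\qquad\text{for every $C\subseteq X$ that contains $B$ or is disjoint from $B$.}
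\end{equation}
The next lemma moves switchings between $N$ and $N'$.

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f$ be a switching of $N$ with $L_f(v)\subseteq B$. Its restriction $f'$ to $V(N')$ is a
switching of $N'$, and $L_{f'}(w)=L_f(w)\cap X'$ for all $w\in V(N')$.
\item[(ii)] Let $f'$ be a switching of $N'$. Setting $f(\ell_x)=v$ for $x\in B$ extends it to a switching
$f$ of $N$, called its {\em extension}, and $L_f(w)=L_{f'}(w)^+$ for all $w\in V(N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All children of $v$ in $f(N)$ are deleted, and the deleted vertices are leaves. So every non-root
vertex of $N'$ keeps its chosen incoming edge, and $f'(N')$ is $f(N)$ without the leaves of $B$. The
taxon $y$ moves from $\ell_y$ to $v$. As $v$ is the only parent of $\ell_y$, a vertex of $N'$ reaches
$\ell_y$ in $f(N)$ exactly when it reaches $v$. The formula follows.

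(ii) The tree $f(N)$ arises from $f'(N')$ by attaching the leaves of $B$ to $v$, and $w$ reaches $v$
exactly when $y\in L_{f'}(w)$.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
Let $B=\{x\in Y: x\text{ and }y\text{ are siblings in }T\}$. Then some switching of $N$ realizes $T$ if
and only if some switching of $N'$ realizes $T'$. Moreover, the extension of any switching that realizes
$T'$ realizes $T$.
\end{lemma}

\begin{proof}
Suppose that $f$ realizes $T$, and let $x\in L_f(v)$. Both $\ell_x$ and $\ell_y$ are children of $v$ in
$f(N)$. A nontrivial cluster of $T$ is $L_f(w)$ for a non-leaf vertex $w$, so it contains both $x$ and
$y$ if $w$ reaches $v$ in $f(N)$, and neither otherwise. By Lemma~\ref{lem:siblings}, $x\in B$. Hence
$L_f(v)\subseteq B$, and Lemma~\ref{lem:transfer}(i) gives a switching $f'$ of $N'$. A nontrivial cluster
of $T'$ has the form $L_f(w)\cap X'$ with $w$ not a leaf of $N$. Then $w\in V(N')$, and the cluster equals
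$L_{f'}(w)$. So $f'$ realizes $T'$.

Conversely, suppose that $f'$ realizes $T'$, and let $f$ be its extension. A nontrivial cluster $C$ of
$T$ contains $B$ or is disjoint from $B$, by Lemma~\ref{lem:siblings}. Thus $C\cap X'$ is nonempty, and
so it is a cluster of $T'$, say $L_{f'}(w)$. By Lemma~\ref{lem:transfer}(ii) and~\eqref{eq:plus},
$L_f(w)=(C\cap X')^+=C$. So $f$ realizes $T$.
\end{proof}

\section{Soft display in a tree-child network}\label{sec:algorithm}

Algorithm~\ref{alg:soft} applies Lemma~\ref{lem:reduction} at every non-leaf vertex, children before
parents. It does not modify $N$. A vertex $c$ counts as deleted once $f(c)$ has been set, and $t(c)$ is
the taxon that $c$ carries once it has become a leaf. Passing taxa upwards in this way resembles the
lineage-taxon labelling of~\cite{zhang2023}, but no order on the taxa is needed. Figure~\ref{fig:run}
shows two runs.

\begin{algorithm}[H]
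\caption{Greedy test for soft display.}
\label{alg:soft}
\begin{algorithmic}[1]
\Statex {\bf Input}: A tree-child network $N$ and a phylogenetic tree $T$, both on $X$.
\Statex {\bf Output}: `Yes' and a switching that realizes $T$, or `No' if none exists.
\State $S\gets T$;\quad $f\gets$ the empty map;\quad $t(\ell_x)\gets x$ for all $x\in X$
\For{each non-leaf vertex $v$ of $N$, in reverse topological order}
  \State $y\gets t(c_0)$ for some child $c_0$ of $v$ of indegree one;\quad $t(v)\gets y$
  \State $Y\gets\{t(c): c\text{ is a child of }v\text{ and }f(c)\text{ is not yet set}\}$
  \State $B\gets\{x\in Y: x\text{ and }y\text{ are siblings in }S\}$ \label{line:B}
  \State $f(c)\gets v$ for each child $c$ of $v$ such that $f(c)$ is not yet set and $t(c)\in B$
  \State restrict $S$ to its taxa outside $B\setminus\{y\}$
\EndFor
\State {\bf if} $S$ has only one leaf {\bf then} return `Yes' and $f$ {\bf else} return `No'
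\end{algorithmic}
\end{algorithm}

\begin{figure}[H]
\centering
\begin{minipage}{0.3\textwidth}
\centering
\begin{tikzpicture}[scale=0.85,
  int/.style={circle, fill, inner sep=1.2pt},
  lf/.style={font=\small},
  re/.style={line width=1pt, densely dashed}]
  \node[int, label={[lf]right:$\rho$}] (rho) at (0,3.8) {};
  \node[int, label={[lf]right:$s$}] (s) at (0,3) {};
  \node[int, label={[lf]left:$p$}] (p) at (-1.3,2) {};
  \node[int, label={[lf]right:$q$}] (q) at (1.3,2) {};
  \node[int, label={[lf]right:$r$}] (r) at (0,1.2) {};
  \node[lf] (a) at (-2.1,0.2) {$a$};
  \node[lf] (b) at (-1.1,0.2) {$b$};
  \node[lf] (c) at (0,0.2) {$c$};
  \node[lf] (d) at (1.3,0.2) {$d$};
  \draw (rho)--(s); \draw (s)--(p); \draw (s)--(q);
  \draw (p)--(a); \draw (p)--(b); \draw (q)--(d); \draw (r)--(c);
  \draw[re] (p)--(r); \draw[re] (q)--(r); \draw[re] (s)--(r);
\end{tikzpicture}
\end{minipage}%
\begin{minipage}{0.66\textwidth}
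\centering
\small
\begin{tabular}{@{}ccllll@{}}
\toprule
 & & \multicolumn{2}{c}{$T_1=((a,b),(c,d))$} & \multicolumn{2}{c}{$T_2=(((a,b),c),d)$}\\
\cmidrule(lr){3-4}\cmidrule(l){5-6}
$v$ & $y$ & $B$ & new $S$ & $B$ & new $S$\\
\midrule
$r$ & $c$ & $\{c\}$ & $T_1$ & $\{c\}$ & $T_2$\\
$p$ & $a$ & $\{a,b\}$ & $(a,(c,d))$ & $\{a,b\}$ & $((a,c),d)$\\
$q$ & $d$ & $\{c,d\}$ & $(a,d)$ & $\{d\}$ & $((a,c),d)$\\
$s$ & $a$ & $\{a,d\}$ & $a$ & $\{a,c\}$ & $(a,d)$\\
$\rho$ & $a$ & $\{a\}$ & $a$ & $\{a\}$ & $(a,d)$\\
\bottomrule
\end{tabular}
\end{minipage}
\caption{Algorithm~\ref{alg:soft} accepts $T_1$, with $f(r)=q$, and rejects $T_2$. The run on $T_2$ shows
why $B$ is fixed before $S$ changes. At $p$, deleting $b$ makes $c$ a sibling of $a$, but setting
$f(r)=p$ would lose the cluster $\{a,b\}$.}
\label{fig:run}
\end{figure}

\begin{theorem}[Correctness of Algorithm~\ref{alg:soft}]\label{thm:main}
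Let $N$ be a tree-child network and $T$ a phylogenetic tree on $X$, both of arbitrary degrees. In
$O(|N|+|T|)$ time, Algorithm~\ref{alg:soft} decides whether $N$ softly displays $T$ and, if so, finds a
switching $f$ such that $T(N,f)$ refines $T$.
\end{theorem}

\begin{proof}
After $i$ iterations, let $S_i$ be the current tree. Let $N_i$ consist of the vertices at which $f$ is
not yet set and the edges between them whose tails are unprocessed, with its leaves labelled by $t$. Then
$(N_0,S_0)=(N,T)$. Suppose that $N_i$ is a relaxed network on the taxa of $S_i$, and let $v$ be processed
next. The value of $f$ at a vertex is set only when one of its parents is processed, so $v$ and $c_0$ are
in $N_i$. Every child of $v$ in $N_i$ is a leaf of $N$ or has been processed, and hence is a leaf of
$N_i$. Therefore $(N_{i+1},S_{i+1})$ is the reduction of $(N_i,S_i)$ at $v$ by the set $B$ of
Lemma~\ref{lem:reduction}.

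Let $(N_m,S_m)$ be the last pair. By Lemma~\ref{lem:reduction} and induction, $N$ softly displays $T$ if
and only if some switching of $N_m$ realizes $S_m$. The network $N_m$ contains $\rho$ and has no edges,
so it has one vertex for each leaf of $S_m$. If $S_m$ has two or more leaves, then $N_m$ has a non-root
vertex without a parent, and hence no switching. Otherwise $N_m$ is the single vertex $\rho$, and its
empty switching realizes $S_m$. The map $f$ is obtained from this switching by $m$ extensions, so it
realizes $T$.

For the running time, store $S$ with parent pointers, child counts, and doubly linked lists of children,
and keep a pointer from each taxon to its leaf. A sibling test then takes constant time. The leaves of
$B$ have a common parent in $S$. To restrict $S$, remove those other than $\ell_y$, and suppress the
parent if it is a tree node left with one child. Thus the iteration at $v$ takes time proportional to the
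outdegree of $v$. The topological order and the initial tree take $O(|N|+|T|)$ time.
\end{proof}

A binary tree has no refinement other than itself. So for binary $T$, the theorem also decides ordinary
(firm) display.

\section{The symmetric variant}\label{sec:sym}

A {\it binary resolution} of an RPN $N$ is a binary RPN $\widehat N$ on $X$ together with a partition of
its vertices into weakly connected {\it blocks}, one per vertex of $N$, such that contracting the blocks
gives $N$. Here each leaf lies in the block of the leaf of $N$ with the same taxon, and the edges between
different blocks correspond bijectively to the edges of $N$. Following~\cite{bmw2018,uz2026}, $N$
{\it symmetrically softly displays} $T$ if some binary resolution of $N$ displays a binary refinement of
$T$.

Two sets are {\it compatible} if they are nested or disjoint. A switching $f$ of a relaxed network is
{\it compatible with $T$} if every set $L_f(w)$ is compatible with every cluster of $T$. The following
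criterion is due to Bentert et al.~\cite{bmw2018} when $N$ is a tree, and to Ugurlu and
Zhang~\cite[Section~6]{uz2026} as stated. Appendix~\ref{app:resolutions} contains a proof.

\begin{proposition}\label{prop:sym}
For a tree-child network $N$, symmetric soft display of $T$ is equivalent to the existence of a switching
of $N$ compatible with $T$.
\end{proposition}

\subsection{The reduction step}

Let $N$, $T$, $v$, $Y$ and $y$ be as in Section~\ref{sec:reduction}. A vertex of $T$ is {\it full} if it
is not the root and its cluster is a subset of $Y$. Let $u$ be the lowest ancestor of $\ell_y$ in $T$
that is not full, and put
\begin{equation}\label{eq:B}
  B=\bigcup\{L_T(c): c\text{ is a full child of }u\}.
\end{equation}
Then $y\in B\subseteq Y$.

\begin{lemma}\label{lem:largest}
The set $B$ in~\eqref{eq:B} is compatible with all clusters of $T$. It contains every set $A$ with
$y\in A\subseteq Y$ that is compatible with all clusters of $T$.
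\end{lemma}

\begin{proof}
The cluster of a vertex that reaches $u$ contains $B$. The cluster of a vertex strictly below $u$ lies in
the cluster of one child of $u$, so it is contained in $B$ or disjoint from $B$. All other clusters are
disjoint from $B$.

Now consider $A$. If $u$ is the root, then $B=X$. Otherwise $L_T(u)\not\subseteq Y$, so $A$ does not
contain $L_T(u)$. Since both sets contain $y$, we get $A\subseteq L_T(u)$. If a child $c$ of $u$ is not
full, then $L_T(c)\not\subseteq A$ and $y\in A\setminus L_T(c)$, so $A$ is disjoint from $L_T(c)$. Hence
$A\subseteq B$.
\end{proof}

\begin{lemma}[Symmetric reduction]\label{lem:symreduction}
Let $(N',T')$ be the reduction of $(N,T)$ at $v$ by the set $B$ in~\eqref{eq:B}. Then some switching of
$N$ is compatible with $T$ if and only if some switching of $N'$ is compatible with $T'$. Moreover, the
extension of any switching compatible with $T'$ is compatible with $T$.
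\end{lemma}

\begin{proof}
If $f$ is compatible with $T$, then Lemma~\ref{lem:largest} with $A=L_f(v)$ gives $L_f(v)\subseteq B$.
Compatible sets remain compatible when intersected with $X'$, so the switching $f'$ of
Lemma~\ref{lem:transfer}(i) is compatible with $T'$.

Conversely, let $f'$ be compatible with $T'$, let $f$ be its extension, and let $C$ be a cluster of $T$.
A set $L_f(w)$ is either a singleton, which is compatible with $C$, or equal to $D^+$ with
$D=L_{f'}(w)$. If $C\subseteq B$, then $C$ is compatible with $D^+$, because $D^+$ contains $B$ or is
disjoint from $B$. Otherwise $C$ contains $B$ or is disjoint from $B$ (Lemma~\ref{lem:largest}), and
$C=(C\cap X')^+$ by~\eqref{eq:plus}. The cluster $C\cap X'$ of $T'$ is compatible with $D$, and the map
$D\mapsto D^+$ preserves inclusion and disjointness. So $C$ is compatible with $D^+$.
\end{proof}

\subsection{The algorithm}

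\begin{theorem}[Symmetric soft display]\label{thm:sym}
Replace the set $B$ in line~\ref{line:B} of Algorithm~\ref{alg:soft} by the set~\eqref{eq:B}, computed in
the current tree $S$. In $O(|N|+|T|)$ time, the resulting algorithm decides whether the tree-child network
$N$ symmetrically softly displays $T$ and, if so, finds a switching compatible with $T$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sym}, we must decide whether a switching compatible with $T$ exists. Correctness
follows as in Theorem~\ref{thm:main}, with Lemma~\ref{lem:symreduction} in place of
Lemma~\ref{lem:reduction}.

It remains to compute $B$ and restrict $S$ in $O(|Y|)$ time. We mark the full vertices bottom-up, as is
done in PQ-trees~\cite{boothlueker1976}. First mark the leaves of $Y$. Each newly marked vertex is added to
a list at its parent, and a tree node is marked when its list holds all its children. The full vertices
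form a forest with $|Y|$ leaves in which each other vertex has at least two children, so there are fewer
than $2|Y|$ of them. We find $u$ by climbing from $\ell_y$, and $B$ by descending from $u$ along the
lists. To restrict $S$, replace the subtrees at the full children of $u$ by the single leaf $\ell_y$. No
vertex has to be suppressed, since $u$ is the root or has a child that is not full. The marks and lists
are cleared within the same time.
\end{proof}

On the tree $T_2$ of Figure~\ref{fig:run}, the modified algorithm takes $B=\{a,b,c\}$ at $p$ and accepts,
with $f(r)=p$.

\section{Discussion}\label{sec:discussion}

The tree-child property supplies the leaf $\ell_y$, which lies below $v$ in every switching. Because of
this leaf, there is one largest set $B$ of children that $v$ may keep, and keeping all of them does no
harm. No choice is therefore ever revised. The algorithm finds one switching, and does not describe all
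the switchings that realize $T$, as the constraint network of~\cite{uz2026} does.

The argument also needs $y$ to occur in $T$. If $T$ may omit taxa of $N$, Tree Containment is NP-hard even
on tree-child networks, as noted in~\cite{kms2026,uz2026}. Nor should one expect an extension to all
reticulation-visible networks, in view of the hardness result of~\cite{bmw2018,bmw2021}. We leave open the
question of Ugurlu and Zhang about tractable superclasses of the tree-child networks.

\appendix

\section{Binary resolutions, and the proof for Section~\ref{sec:sym}}\label{app:resolutions}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Each vertex $w$ of $N$ reaches a leaf by a path on which all vertices after $w$ have indegree one. Hence
$w$ lies on every path from $\rho$ to that leaf, and $L_f(w)\neq\varnothing$ for every switching $f$.

Suppose that a binary resolution $\widehat N$ displays a binary refinement $R$ of $T$. Let $\widehat F$ be
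the union of the paths from the root to the labelled leaves in a switching that displays $R$. Call a
connected component of the part of $\widehat F$ inside a block a {\it piece}. Each block holds at most
one piece, for the following reasons.
\begin{itemize}
\item The top vertex of a piece is the root of $\widehat N$ or the head of an edge entering the block. The
block of $\rho$ has no entering edge, so it contains the root of $\widehat N$ and holds one piece. The
block of a tree node or a leaf has just one entering edge.
\item The block of a reticulation contains no leaf, so each of its pieces has an edge leaving the block.
There is just one such edge.
\end{itemize}
Contracting the pieces therefore turns $\widehat F$ into a subtree of $N$ that is rooted at $\rho$ and
contains all leaves. By the first paragraph it contains every vertex, so it is $f(N)$ for a switching
$f$. Each $L_f(w)$ is the set of taxa below the top vertex of a piece in $\widehat F$, and hence is a
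cluster of $R$. As $R$ refines $T$ and the clusters of $R$ are pairwise compatible, $f$ is compatible
with $T$.

Conversely, let $f$ be compatible with $T$. The sets $L_f(w)$ and the clusters of $T$ are pairwise
compatible, so they are all clusters of one binary tree $R$ on $X$~\cite{semplesteel2003}. We resolve $N$
by splits, keeping the names $N$ and $f$. An {\it out-split} moves at least two, but not all, outgoing
edges of a tree node $v$ to a new child $z$ of $v$. An {\it in-split} moves at least two, but not all,
incoming edges of a reticulation $r$ to a new parent $z$ of $r$. The vertex $z$ joins the block of the
vertex that was split. We update $f$ by routing its moved edges through $z$, choosing $f(z)$ arbitrarily
if this does not determine it. The update changes $L_f(w)$ at no old vertex $w$.

While some cluster $C$ of $R$ is not of the form $L_f(w)$, take the lowest vertex $v$ of $f(N)$ with
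$C\subseteq L_f(v)$. For each child $c$ of $v$ in $f(N)$, the set $L_f(c)$ is a cluster of $R$ that does
not contain $C$, so it lies in $C$ or is disjoint from $C$. Thus $C$ is the union of at least two, but
not all, of these sets. The out-split of the corresponding edges adds $C$, and no other set, to the sets
$L_f(w)$. When this process ends, $T(N,f)=R$. Now split arbitrarily until the network is binary. After
each split the displayed tree refines the binary tree $R$, and so equals $R$. The result is a binary
resolution that displays $R$.
\end{proof}

The first direction applies to every binary resolution, and the second uses only splits. Hence the
proposition and Theorem~\ref{thm:sym} also hold when resolutions must be obtained by splits, as
in~\cite{bruchholdweller}.

\end{document}
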